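\documentclass[UKenglish,a4paper,cleveref,thm-restate]{lipics-v2021}

\title{A Simpler Proof for Map-Matching Queries on Low-Density Spanners}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\hideLIPIcs
\nolinenumbers
\newcommand*{\fr}{d_\mathrm{F}}
\newcommand*{\bO}{\mathcal{O}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\opt}{\mathrm{opt}}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\fit}{fit}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\crefname{problem}{Problem}{Problems}
\crefname{fact}{Fact}{Facts}

\begin{document}
\maketitle

\begin{abstract}
A map-matching query asks for the path in a fixed geometric graph that is
closest to a given polygonal curve in Fréchet distance.
Buchin, Buchin, Gudmundsson, Popov, and Wong~\cite{source} showed that on a
\(\lambda\)-low-density \(t\)-spanner of complexity~\(n\), such queries can be
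\((1+\eps)\)-approximated with \(\bO(n^{3/2})\) space and
\(\tilde\bO(m\sqrt n)\) query time, for curves with \(m\) vertices and fixed
\(\lambda\), \(t\), and~\(\eps\).
We give a simpler proof of their theorem that relies only on a separator
theorem and on textbook algorithms.
It uses no parametric search, no exact map-matching algorithm, and no range
searching in three dimensions, and paths are reported just by following
pointers.
All the bounds are matched or improved, including their dependence on
\(\lambda\), \(t\), and~\(\eps\).
\end{abstract}

\section{Introduction}\label{sec:intro}
A vehicle records its position only now and then, and with some error.
\emph{Map matching} recovers its route by finding a path in the road network
that resembles the recorded curve.
When resemblance is measured by the Fréchet distance~\cite{altgodau}, the
algorithm of Alt, Efrat, Rote, and Wenk~\cite{aerw} solves the problem exactly,
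in time roughly the product of the two input sizes.
There are faster approximation algorithms for realistic
inputs~\cite{chen,conradi,deryckere}, but they read the whole network for
every curve.

Gudmundsson, Seybold, and Wong~\cite{gsw} showed how to avoid this by
preprocessing the network, provided that it is \(c\)-packed, which a large
street grid is not.
Buchin, Buchin, Gudmundsson, Popov, and Wong~\cite{source} replaced packedness
with the following two conditions.

\begin{definition}
A graph with straight-line edges in the plane has \emph{\(\lambda\)-low
density} if no disk is met by more than \(\lambda\) edges that are at least as
long as its diameter.
It is a \emph{\(t\)-spanner} if any two vertices \(u\), \(v\) are joined by a
path of length at most \(t\norm{u-v}\).
\end{definition}

\begin{problem}\label{prob:main}
Preprocess a geometric graph \(P\) for the following queries about a polygonal
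curve~\(Q\).
Let \(\opt\) be the least Fréchet distance \(\fr(\pi,Q)\) over all paths
\(\pi\) in~\(P\).
A \emph{distance query} returns a value \(r\) with
\(\opt\le r\le(1+\eps)\opt\), and a \emph{reporting query} also returns a path
\(\pi\) with \(\fr(\pi,Q)\le r\).
\end{problem}

We write \(n\) for the number of vertices and edges of~\(P\), \(m\) for the
number of vertices of~\(Q\), and \(\ell\) for the number of vertices of the
reported path.

\begin{theorem}[Buchin et al.~\cite{source}]\label{thm:source}
Let \(0<\eps<1\), \(\chi=\eps^{-2}\log(1/\eps)\), and
\(\varphi=(\lambda/\eps^3+t^2/\eps^2)^2\).
On \(\lambda\)-low-density \(t\)-spanners, \cref{prob:main} can be solved with
\(\bO(\lambda\chi^2n^{5/2}\log n)\) expected preprocessing time,
\(\bO(\lambda\chi^2n^{3/2})\) space, distance query time
\[\bO\big(\varphi\cdot(\lambda/\eps)\cdot m\sqrt n\log mn\cdot
(\log^2n+\varphi\log n+\varphi\lambda/\eps)\big)\,,\]
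and \(\bO(\ell/\eps)\) further time for reporting.
\end{theorem}

To our knowledge, theirs is the only proof of this theorem.
It runs the exact algorithm of Alt et al.\ to obtain a \(3\)-approximation for
segments, and refines it with exponential grids~\cite{jaywalking}.
It then samples points on edges, locates them by range searching among
three-dimensional objects~\cite{sv}, and optimises with parametric search.
Several of these steps are imported from Gudmundsson et al.~\cite{gsw}, and
reporting takes a separate argument.
We prove the following statement directly.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let \(0<\eps<1\).
On \(\lambda\)-low-density \(t\)-spanners, \cref{prob:main} can be solved with
\(\bO(\lambda\eps^{-4}n^{5/2}\log n)\) expected preprocessing time,
\(\bO(\lambda\eps^{-4}\log(1/\eps)\,n^{3/2})\) space, distance query time
\[\bO\big(\lambda(\lambda+t^2)^2\eps^{-10}\log(1/\eps)\cdot
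m\sqrt n\log mn\big)\,,\]
and \(\bO(\ell)\) further time for reporting.
\end{restatable}

This implies \cref{thm:source}.
Only the query time needs a check: \(\varphi\) is at least \(\eps^{-6}\) and at
least \((\lambda+t^2)^2\eps^{-4}\), so the last term of their bound is already
at least \(\lambda(\lambda+t^2)^2\eps^{-12}m\sqrt n\log mn\).

The simplification comes from three changes:
\begin{itemize}
\item we round all segments that leave a common point to the paths of one tree,
so that a plain bottleneck search yields both the distances and the pointers
for reporting;
\item we assign each query vertex to a vertex or a whole edge instead of a
sample point, so that a binary search over \(n\) precomputed numbers replaces
parametric search;
\item we colour the edges so that edges of one colour are disjoint, which
reduces the range searching to textbook window queries in the plane.
\end{itemize}

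Other ingredients are taken from earlier work.
Transit vertices, candidates chosen in farthest-point order~\cite{gonzalez},
and a layered graph on the candidates come from Gudmundsson et al.~\cite{gsw},
and the separator hierarchy from Buchin et al.~\cite{source}.
Rounding the ends of a segment at \(\bO(\log(1/\eps))\) scales is due to
Driemel and Har-Peled~\cite{jaywalking}.
Our tree is an easy relative of the consistent digital rays of Chun, Korman,
Nöllenburg, and Tokuyama~\cite{cdr}, and our search in it is a discrete form of
the free-space search of Alt et al.~\cite{aerw}.
Binary search over approximate critical values has replaced parametric search
before~\cite{chen,dhw}, and the sparsity of crossings that allows our colouring
was noted by Gudmundsson and Wong~\cite{wspd}.

\Cref{sec:prelims} fixes notation and states the two results that we cite.
In \cref{sec:single}, we store good paths from one vertex to all others.
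\Cref{sec:segment} combines these to match a segment between any two vertices,
and \cref{sec:curve} handles a whole curve.

\section{Preliminaries}\label{sec:prelims}
Throughout, \(P\) is a \(\lambda\)-low-density \(t\)-spanner, \(d_P\) is its
shortest-path distance, and \(N=\lceil100/\eps\rceil\).
Logarithmic factors in bounds are understood to be at least~\(1\).
We work on the real RAM with unit-cost floors, binary logarithms, and powers of
two.
This is the usual model for grids~\cite{harpeled}, and constant-time lookups in
exponential grids~\cite{source,jaywalking} use the same operations.

As in earlier work~\cite{gsw}, a \emph{path} is a non-empty sequence of
vertices in which consecutive ones are adjacent; it may repeat vertices and
edges.
Segments are directed and may have length zero.
For points on a segment, \(z\le z'\) means that \(z\) comes no later
than~\(z'\).
We freely use the triangle inequality for \(\fr\), the concatenation of
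matchings, and the identity \(\fr(pq,p'q')=\max(\norm{p-p'},\norm{q-q'})\).
By this identity, for a polygonal curve \(X=x_1\dots x_k\) and points
\(z_1\le\dots\le z_k\) on a segment,
\begin{equation}\label{eq:interp}
\fr(X,z_1z_k)\le\max_i\norm{x_i-z_i}\,.
\end{equation}

\begin{definition}
For a segment \(\sigma\), let \(\fit(X,\sigma)\) be the minimum of
\(\max_i\norm{x_i-z_i}\) over all \(z_1\le\dots\le z_k\) on~\(\sigma\).
We say that \(x_i\) is \emph{assigned} to~\(z_i\).
Let \(\fit_2(X,\sigma)\) be the largest value of \(\fit(Y,\sigma)\), where
\(Y\) is one vertex or two consecutive vertices of~\(X\).
\end{definition}

A Fréchet matching supplies an assignment, so by~\eqref{eq:interp},
\(\fit(X,\sigma)\) is the least Fréchet distance from \(X\) to a subsegment
of~\(\sigma\).
If \(X\) has the same ends as \(\sigma\), we can assign them to themselves, and
so \(\fit(X,\sigma)=\fr(X,\sigma)\).
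The relaxation \(\fit_2\) is a maximum of terms that each take constant time,
which makes it suitable for bottleneck searches.
It gives a crude estimate of \(\fit\).

\begin{lemma}\label{lem:drift}
If \(X\) has \(k\) vertices, then
\(\fit_2(X,\sigma)\le\fit(X,\sigma)\le2k\cdot\fit_2(X,\sigma)\).
\end{lemma}
\begin{proof}
The first inequality is clear.
Let \(b=\fit_2(X,\sigma)\), and let \(y_i\) be the point of \(\sigma\) nearest
to~\(x_i\), so \(\norm{x_i-y_i}\le b\).
There are \(z\le z'\) on \(\sigma\) within \(b\) of \(x_i\) and \(x_{i+1}\),
respectively.
Projecting onto \(\sigma\) does not increase distances, so they are also within
\(b\) of \(y_i\) and~\(y_{i+1}\).
Thus \(y_{i+1}\) is at most \(2b\) behind~\(y_i\).
Assign \(x_i\) to \(\max(y_1,\dots,y_i)\), which is at most \(2(k-1)b\) ahead
of~\(y_i\).
\end{proof}

Besides Dijkstra's algorithm for shortest and bottleneck paths, we use two
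known results.

\begin{fact}[Le and Than~{\cite[Theorem~1]{lanky}}]\label{fact:sep}
There is a constant \(\beta<1\) such that in a \(\lambda\)-low-density graph on
\(k\) vertices, we can find in \(\bO(\lambda k)\) expected time a set of
\(\bO(\lambda\sqrt k)\) vertices whose removal leaves components of at most
\(\beta k\) vertices.
\end{fact}
Their hypothesis is that any disk of radius \(r\) centred at a vertex contains
exactly one endpoint of only \(\bO(\lambda)\) edges of length at least~\(r\).
It follows from low density by covering the disk with \(\bO(1)\) disks of
radius~\(r/2\).

\begin{fact}[{\cite[Sections 5.3 and 10.3]{book}}]\label{fact:window}
A set of \(k\) points, or of \(k\) disjoint segments, can be preprocessed in
\(\bO(k\log k)\) time and space so that those meeting an axis-parallel square
are listed in \(\bO(\log^2k)\) time plus constant time for each.
\end{fact}

\section{Straight Paths from a Single Vertex}\label{sec:single}
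In this section, we fix a connected subgraph \(H\) of \(P\) and a vertex \(s\)
of~\(H\).
All paths lie in~\(H\).

\begin{problem}
For each vertex \(u\), store a short list of paths from \(s\) to \(u\), so that
for any segment, some listed path is nearly as close to it as the best path
from \(s\) to~\(u\).
\end{problem}

\subparagraph*{Intuition.}
If we tolerate an error \(\delta\), we can round the ends of the segment, and
few segments remain.
However, we can only afford to store a path as a pointer to its prefix.
The prefix follows a shorter segment, which has to be rounded again, and such
errors could add up.
We prevent this by rounding all segments from one point consistently.
Below, a node counts as its own ancestor.

\begin{lemma}\label{lem:tree}
There is an infinite tree \(T\), whose nodes are points in the plane and whose
root is the origin \(o\), with the following properties.
\begin{enumerate}
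\item For any node \(y\), the nodes on the tree path from \(o\) to \(y\) can be
assigned in order to points of the segment \(oy\) at distance at most~\(1\),
with \(y\) assigned to itself.
\item For any points \(z_0\le\dots\le z_k\) on a segment starting at \(o\),
there are nodes \(y_0,\dots,y_k\), each an ancestor of the next, with
\(\norm{y_i-z_i}\le3\).
\item A disk of radius \(N\) contains \(\bO(N^2)\) nodes, and \(\bO(N)\)
ancestors of any given node.
These can be listed in \(\bO(N^2)\) and \(\bO(N)\) time, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\omega(\theta)\), for \(0\le\theta<8\), trace the boundary of
\([-1,1]^2\) at unit speed.
For an integer \(j\ge1\), let \(\theta_j\) be \(\theta\) rounded down to a
multiple of \(2^{-\lceil\log_2j\rceil}\).
The nodes of depth \(j\) are the points \(p_j(\theta)=j\omega(\theta_j)\), and
\(p_0(\theta)=o\).
The roundings are nested, so \(p_j(\theta)\) determines \(p_{j-1}(\theta)\),
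which we make its parent.
Since \(\theta-\theta_j\le1/j\), we have
\(\norm{p_j(\theta)-j\omega(\theta)}\le1\).

For the first property, write \(y=j\omega(\theta)\) with \(\theta=\theta_j\),
and assign \(p_i(\theta)\) to \(i\omega(\theta)\).
For the second, write \(z_i=\xi_i\omega(\theta)\) and take
\(y_i=p_{\lfloor\xi_i\rfloor}(\theta)\), at distance at most \(\sqrt2+1\).
For the third, the nodes of depth \(j\) are evenly spaced along the boundary of
\([-j,j]^2\), more than \(1/2\) apart.
The disk meets \(\bO(N)\) of these boundaries, each in length \(\bO(N)\).
\end{proof}

\subparagraph*{Data structure.}
An \emph{entry} of \(u\) is a triple \((W,xy,\rho)\), where \(W\) is a path
from \(s\) to~\(u\), \(xy\) is a segment, and \(\fr(W,xy)\le\rho\).
Its \emph{estimate} for a segment \(\tau\) is \(\rho+\fr(xy,\tau)\), which is
an upper bound on \(\fr(W,\tau)\).
Each vertex \(u\) will receive a list of entries, including one \emph{straight
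entry} \((W_u,su,\delta_u)\).

A \emph{scale} is a number \(\delta=2^i\) with \(i\in\mathbb Z\).
We call \(u\) \emph{old} at scale \(\delta\) if it has received its straight
entry and \(\delta_u\le\delta\).
For an old vertex, the path \(W_u\) serves for all segments up to an error of
order \(\delta\), so we need not store anything more.

\subparagraph*{Construction.}
For each \(u\), run a bottleneck search to find the minimum \(B(u)\) of
\(\fit_2(\pi,su)\) over all paths \(\pi\) from \(s\) to~\(u\).
It returns a simple path, so by \cref{lem:drift},
\begin{equation}\label{eq:crude}
B(u)\le\fr(\pi,su)\text{ for every such }\pi\,,\qquad
\fr(\pi,su)\le2nB(u)\text{ for the path found.}
\end{equation}
The vertices with \(B(u)=0\) get their straight entries at once, with
\(\delta_u=0\).
The path \(W_s\) is just~\(s\).
For \(u\ne s\), the path found runs monotonically along \(su\), so its
penultimate vertex \(v\) is closer to \(s\) and has \(B(v)=0\); let \(W_u\) be
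\(W_v\) followed by~\(u\).

We now process the scales in increasing order.
Call \(u\) \emph{live} at scale \(\delta\) if it is not old and
\(B(u)\le N\delta\); scales without live vertices are skipped.
For each grid point \(x\in s+\delta\mathbb Z^2\) within \(N\delta\) of~\(s\),
consider the tree \(x+\delta T\).
A \emph{trace} is a sequence \((u_0,y_0),\dots,(u_k,y_k)\) with \(k\ge1\) such
that
\begin{itemize}
\item \(u_0\dots u_k\) is a path, \(u_0\) is old, and \(u_1,\dots,u_k\) are
live;
\item \(y_0,\dots,y_k\) are nodes of \(x+\delta T\), each an ancestor of the
next; and
\item its \emph{cost} \(c=\max(\norm{s-x},\max_i\norm{u_i-y_i})\) is at most
\(N\delta\).
\end{itemize}
Traces are paths in a directed graph on pairs \((u,y)\).
One bottleneck search, started from all pairs with an old vertex, finds a
cheapest trace ending in each reachable pair, and these traces form a forest.
For each of them, give \(u_k\) the entry
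\[(W_{u_0}u_1\dots u_k,\ xy_k,\ c+2\delta)\,,\]
and \emph{label} it \((\delta,x)\).
When a vertex \(u\) receives such an entry for the first time, let \(W_u\) be
the path of that entry, and set \(\delta_u=4N\delta\).

\subparagraph*{Correctness.}
We first check that these triples are entries, by induction on the scale.
By \cref{lem:tree}, the nodes \(y_i\) are within \(\delta\) of points
\(z_0\le\dots\le z_k=y_k\) on~\(xy_k\).
By~\eqref{eq:interp}, \(\fr(u_0\dots u_k,z_0y_k)\le c+\delta\).
As \(u_0\) is old,
\[\fr(W_{u_0},xz_0)\le\delta+\fr(su_0,xz_0)\le c+2\delta\,.\]
Concatenating the two matchings gives the bound \(c+2\delta\).
Moreover, \(\fr(xy_k,su_k)\le c\), so the path is within
\(2c+2\delta\le4N\delta\) of \(su_k\), as a straight entry requires.

Next, we show that the lists contain good enough paths.

\begin{lemma}\label{lem:complete}
Let \(\pi\) be a path from \(s\) to \(u\), let \(\tau=zz'\) be a segment, and
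let \(\delta\) be a scale with \(\fr(\pi,\tau)\le r\le N\delta/2\).
Let \(x\) be a point of \(s+\delta\mathbb Z^2\) nearest to~\(z\).
If \(u\) is old at scale~\(\delta\), its straight entry has estimate at most
\(r+\delta\) for~\(\tau\).
Otherwise, \(u\) has an entry labelled \((\delta,x)\) with estimate at most
\(r+10\delta\).
\end{lemma}
\begin{proof}
The first case holds since \(\fr(su,\tau)\le r\).
In the second case, assign the vertices of \(\pi\) in order to points of
\(\tau\) at distance at most \(r\), the first to \(z\) and the last to~\(z'\).
If \(v\) is assigned to \(z_v\), then both the prefix of \(\pi\) up to \(v\)
and the segment \(sv\) are within \(r\) of~\(zz_v\).
So \(B(v)\le2r\le N\delta\) by~\eqref{eq:crude}, and every vertex of \(\pi\) is
old or live.

Since \(s\) is old, \(\pi\) has a suffix \(u_0\dots u_k\) in which only \(u_0\)
is old.
Let \(z_0\le\dots\le z_k=z'\) be the assigned points.
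Translate \(\tau\) to start at \(x\), which moves it by at most~\(\delta\).
\Cref{lem:tree} then gives nodes \(y_i\) of \(x+\delta T\), each an ancestor of
the next, with \(\norm{y_i-z_i}\le4\delta\).
The pairs \((u_i,y_i)\) form a trace of cost at most \(r+4\delta\le N\delta\).
The entry made for \((u,y_k)\) thus has \(\rho\le r+6\delta\), and
\(\fr(xy_k,\tau)\le4\delta\).
\end{proof}

\subparagraph*{Space.}
A vertex that gets its first entry at scale \(\delta\) is old from scale
\(4N\delta\) on, so it gets entries at \(\bO(\log N)\) scales.
Each scale has \(\bO(N^2)\) labels, and each label contributes \(\bO(N^2)\)
entries per vertex by \cref{lem:tree}.
The chosen traces form a forest, so every stored path other than \(W_s\) is
another stored path followed by one vertex.
We represent it by that vertex and a pointer.

\subparagraph*{Running time analysis.}
Each value \(B(u)\) takes \(\bO(n\log n)\) time.
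Suppose \(B(u)>0\), and apply \cref{lem:complete} with \(\tau=su\) and
\(r=2nB(u)\), using~\eqref{eq:crude}.
At the first scale \(\delta\ge4nB(u)/N\), the vertex \(u\) is old or gets an
entry.
Hence it does receive a straight entry, with \(\delta_u\le32nB(u)\), and it is
live at only \(\bO(\log nN)\) scales.
At one scale, an edge with a live endpoint contributes \(\bO(N^3)\) arcs to
each of \(\bO(N^2)\) searches by \cref{lem:tree}, and an arc costs
\(\bO(\log nN)\) time.
We have shown the following.

\begin{theorem}\label{thm:lists}
Lists satisfying \cref{lem:complete} can be built in
\(\bO(n\log n+N^5\log^2nN)\) time per vertex and edge of~\(H\).
Each list has \(\bO(N^4\log N)\) entries of constant size, of which
\(\bO(N^2)\) carry any given label.
The path of an entry can be reported in constant time per vertex.
\end{theorem}

\section{Segment Queries with Fixed Endpoints}\label{sec:segment}
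We now let both ends of the path vary.

\begin{problem}\label{prob:segment}
Preprocess \(P\) so that, given vertices \(u\), \(v\) and a segment \(\sigma\),
we can find a value \(\gamma\) and a path \(\pi\) from \(u\) to \(v\) with
\(\fit(\pi,\sigma)\le\gamma\le(1+40/N)\fit(\pi',\sigma)\) for every path
\(\pi'\) from \(u\) to~\(v\).
\end{problem}

\subparagraph*{Data structure.}
Remove a separator from \(P\) using \cref{fact:sep}, and recurse on the
components.
Call the connected subgraphs that occur, including \(P\), the \emph{pieces}.
Every vertex \(s\) lies in the separator of exactly one piece~\(H_s\), and we
build the lists of \cref{thm:lists} for \(H_s\) and~\(s\).
We call \(s\) a \emph{transit vertex} of each vertex of~\(H_s\).
The pieces containing a given vertex shrink geometrically, so it has
\(\sum_{i\ge0}\bO(\lambda\sqrt{\beta^in})=\bO(\lambda\sqrt n)\) transit
vertices.
In particular, the subgraphs \(H_s\) have total complexity
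\(\bO(\lambda n^{3/2})\).

\subparagraph*{Query.}
Descend the hierarchy to find the common transit vertices \(s\) of \(u\)
and~\(v\).
For each, consider all pairs of an entry \((W,xy,\rho)\) of \(u\) and an entry
\((W',x'y',\rho')\) of \(v\) such that one of them is straight or both have the
same label.
There are \(\bO(N^6\log N)\) such pairs.
The \emph{value} of a pair is
\[\min_{z^-\le z\le z^+\text{ on }\sigma}
\max\big(\rho+\fr(xy,zz^-),\ \rho'+\fr(x'y',zz^+)\big)\,.\]
Once \(z\) is fixed, the best \(z^-\) and \(z^+\) are the admissible points
nearest to \(y\) and~\(y'\).
We are thus minimising the maximum of four explicit convex functions of one
variable, which takes constant time.
Return the least value \(\gamma\), and let \(\pi\) be the reverse of \(W\)
followed by \(W'\) for the pair that attains it.

\subparagraph*{Correctness.}
Estimates are upper bounds, so
\(\fit(\pi,\sigma)\le\fr(\pi,z^-z^+)\le\gamma\).
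Now let \(\pi'\) be any path from \(u\) to \(v\), and let
\(r=\fit(\pi',\sigma)\).
In the smallest piece containing \(\pi'\), the path visits some vertex \(s\) of
the separator, as otherwise it would lie in a smaller piece.
Cut \(\pi'\) there and reverse the first part.
We obtain paths in \(H_s\) from \(s\) to \(u\) and from \(s\) to \(v\) that are
within \(r\) of segments \(zz^-\) and \(zz^+\), for some \(z^-\le z\le z^+\)
on~\(\sigma\).

For any scale \(\delta\ge2r/N\), apply \cref{lem:complete} to both paths with
the same grid point~\(x\).
It gives a pair that we consider, so \(\gamma\le r+10\delta\).
If \(r>0\), we take \(\delta<4r/N\); otherwise, we let \(\delta\) tend to zero.
Either way, \(\gamma\le(1+40/N)r\).

\begin{theorem}\label{thm:segment}
\Cref{prob:segment} can be solved with
\(\bO(\lambda n^{3/2}(n\log n+N^5\log^2nN))\) expected preprocessing time,
\(\bO(\lambda n^{3/2}N^4\log N)\) space, and \(\bO(\lambda\sqrt n\,N^6\log N)\)
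query time.
The path is returned as two pointers, from which it can be reported in constant
time per vertex.
\end{theorem}

\section{Map-Matching Queries for Curves}\label{sec:curve}
Let \(Q=q_1\dots q_m\), where we ensure \(m\ge2\) by repeating a point if
necessary.
An \emph{anchor} is a directed edge of \(P\) or a vertex of \(P\), the latter
seen as a segment of length zero.
We describe a matching by naming the anchor on which each \(q_i\) lands.

\begin{definition}
A \emph{plan} splits the sequence \(q_1,\dots,q_m\) into consecutive non-empty
\emph{runs} \(R_1,\dots,R_h\), and chooses anchors \(e_1,\dots,e_h\), where
\(e_1\) and \(e_h\) are vertices.
For each \(g<h\), it also chooses a path \(\pi_g\), called a \emph{link}, from
the end of \(e_g\) to the start of~\(e_{g+1}\).
Its \emph{cost} is the largest of all \(\fit(R_g,e_g)\) and
\(\fit(\pi_g,\sigma_g)\), where \(\sigma_g\) is the segment of \(Q\) between
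\(R_g\) and~\(R_{g+1}\).
\end{definition}

\begin{lemma}\label{lem:plan}
The path \(e_1\pi_1e_2\dots\pi_{h-1}e_h\) of a plan of cost \(r\) is within
Fréchet distance \(r\) of~\(Q\).
Moreover, there is a plan of cost at most \(\opt\).
\end{lemma}
\begin{proof}
Match each \(\pi_g\) to a subsegment of \(\sigma_g\) within distance~\(r\).
What remains of \(Q\) are \(h\) subcurves.
The vertices of the \(g\)-th are the end of the preceding subsegment (if
\(g>1\)), the run \(R_g\), and the start of the next subsegment (if \(g<h\)).
Assign these to the start of \(e_g\), to points realising \(\fit(R_g,e_g)\),
and to the end of~\(e_g\).
By~\eqref{eq:interp}, and as \(e_1\) and \(e_h\) are vertices, the subcurve is
within \(r\) of~\(e_g\).

For the second claim, parametrise an optimal path \(\pi\) over \([1,k]\) with
its vertices at the integers.
An optimal matching pairs each \(q_i\) with some \(\pi(a_i)\), where
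\(1=a_1\le\dots\le a_m=k\).
Put \(q_i\) and \(q_{i+1}\) in the same run if \(a_i\) and \(a_{i+1}\) have the
same floor and the same ceiling.
Take the part of \(\pi\) over \([\lfloor a_i\rfloor,\lceil a_i\rceil]\) as the
anchor of~\(q_i\).
If a run ends at \(q_i\), take the part over
\([\lceil a_i\rceil,\lfloor a_{i+1}\rfloor]\) as the link; it is matched into
\(q_iq_{i+1}\).
\end{proof}

\subparagraph*{Data structure for finding the anchors.}
Order the vertices by starting anywhere and repeatedly taking the one farthest
in \(d_P\) from those already taken~\cite{gonzalez}.
The \emph{weight} of a vertex is that distance, or \(\infty\) for the first;
these weights do not increase along the order.
The weight of an edge is its length.
Let \(\infty=w_0>w_1>\dots>w_J\) be the distinct weights, and let
\(w_{J+1}=0\).
For a \emph{level} \(0\le j\le J\), let \(A_j\) be the set of anchors of weight
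at least~\(w_j\).
Note that \(A_0\) is a single vertex.

\begin{lemma}\label{lem:heavy}
For each level \(j\), some plan of cost at most \(\opt+2w_{j+1}\) has all its
anchors in~\(A_j\).
\end{lemma}
\begin{proof}
Start with a plan of cost at most \(\opt\), and consider an anchor
\(e\notin A_j\).
Its length is at most \(w_{j+1}\), and by the farthest-point order, its start
is within graph distance \(w_{j+1}\) of a vertex \(v\in A_j\).
So both its ends are within graph distance \(2w_{j+1}\) of~\(v\).
Replace \(e\) by \(v\), and extend the adjacent links to \(v\) by shortest
paths.
Assign the new vertices of a link to the same point as the end that they
extend.
After doing this for all such \(e\), each term of the cost has grown by at most
\(2w_{j+1}\).
\end{proof}

\begin{lemma}\label{lem:window}
For \(1\le j\le J\), an axis-parallel square of side \(4Nw_j\) meets at most
\(K=\bO((\lambda+t^2)N^2)\) anchors of~\(A_j\).
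After preprocessing in \(\bO(n^2\log n)\) time and \(\bO(n\log^2n)\) space, we
can list them, for any level and square, in \(\bO(K+\lambda\log^3n)\) time.
\end{lemma}
\begin{proof}
The vertices in \(A_j\) are at least \(w_j\) apart in the graph, and thus at
least \(w_j/t\) apart in the plane, so the square contains \(\bO(t^2N^2)\) of
them.
The square is covered by \(\bO(N^2)\) disks of diameter \(w_j\), each of which
meets at most \(\lambda\) edges of weight at least~\(w_j\).

We compute the weights with \(n\) runs of Dijkstra's algorithm.
An edge \(e\) intersects fewer than \(\lambda\) other edges that are at least
as long, since they all meet the disk with diameter~\(e\).
Greedy colouring by decreasing length therefore splits the edges into at most
\(\lambda\) classes of disjoint segments.
The vertices form one more class.
Sort each class by decreasing weight, put a balanced binary tree on it, and
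store the set below each tree node using \cref{fact:window}.
Then \(A_j\) is a prefix of each class, and so it is a disjoint union of
\(\bO(\lambda\log n)\) stored sets.
\end{proof}

\subparagraph*{Testing a level.}
Fix a level~\(j\).
Let \(C_i\) be the set of anchors in \(A_j\) that meet the square of side
\(4Nw_j\) centred at~\(q_i\); for \(j=0\), let \(C_i=A_0\).
For all \(i<m\), \(e\in C_i\), and \(e'\in C_{i+1}\), query \cref{thm:segment}
with the end of \(e\), the start of \(e'\), and \(q_iq_{i+1}\), and call the
returned value \(\gamma_i(e,e')\).
Consider the plans in which the anchor of every \(q_i\) lies in \(C_i\) and
every link is one returned by these queries.
Let \(M_j\) be the least cost of such a plan, or \(\infty\) if there is none,
where we charge each link its returned value.
We claim that
\begin{equation}\label{eq:level}
\opt\le M_j\,,\qquad\text{and}\qquad
M_j\le(1+40/N)(\opt+2w_{j+1})\ \text{ if }\opt\le Nw_j\,.
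\end{equation}
The first part is \cref{lem:plan}.
For the second, the plan of \cref{lem:heavy} has cost at most \(2Nw_j\), so the
anchor of each \(q_i\) lies in~\(C_i\).
Replace its links with the returned ones.

Given the values \(\gamma_i\), we can decide whether \(M_j\le r\) in
\(\bO(mK^2)\) time.
Call \((i,e)\), for \(e\in C_i\), \emph{feasible} if such a plan can be begun
on \(q_1,\dots,q_i\) at cost at most \(r\) with last anchor~\(e\).
For feasible pairs, we compute the earliest point \(z(i,e)\) of \(e\) to which
\(q_i\) can then be assigned.
The pair \((1,e)\) is feasible if \(e\) is a vertex within \(r\) of~\(q_1\).
For \(i>1\), the point \(z(i,e)\) is, if it exists,
\begin{itemize}
\item the first point of \(e\) within \(r\) of \(q_i\), if some feasible
\((i-1,e')\) has \(\gamma_{i-1}(e',e)\le r\), so that a new run can start;
\item otherwise, the first such point that is not before \(z(i-1,e)\), provided
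that \((i-1,e)\) is feasible, so that the run continues.
\end{itemize}
We accept if \((m,e)\) is feasible for a vertex~\(e\), and back-pointers then
give a plan.

\subparagraph*{Finding the right level.}
Say that level \(j\) \emph{passes} if \(M_j\le Nw_j\).
Level \(0\) passes, and we declare that level \(J+1\) fails.
Binary search finds a level \(j\) that passes while \(j+1\) fails; this needs
no monotonicity.
Since \(j\) passes, \(\opt\le Nw_j\).
We also have \(w_{j+1}\le4\,\opt/N\).
Indeed, otherwise \(j<J\) and \(\opt<Nw_{j+1}/4\), so \eqref{eq:level} gives
\(M_{j+1}\le2(N/4+2)w_{j+1}\le Nw_{j+1}\), and level \(j+1\) would pass.
Applying~\eqref{eq:level} to level~\(j\), we conclude that
\[\opt\le M_j\le(1+40/N)(1+8/N)\,\opt\,.\]

\subparagraph*{Finding the distance.}
It remains to approximate \(M_j\).
Define \(M'\) like \(M_j\), but with \(\fit_2(R_g,e_g)\) in place of
\(\fit(R_g,e_g)\).
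By \cref{lem:drift}, \(M'\le M_j\le2mM'\).
The value \(M'\) is the weight of a bottleneck path in a layered graph, so it
can be computed in \(\bO(mK^2)\) time.
The nodes are the pairs \((i,e)\) with \(e\in C_i\), of weight \(\fit(q_i,e)\).
There are arcs \((i,e)\to(i+1,e')\) of weight \(\gamma_i(e,e')\), and further
arcs \((i,e)\to(i+1,e)\) of weight \(\fit(q_iq_{i+1},e)\).
The path must start and end at vertex anchors in layers \(1\) and~\(m\).

Finally, test \(M_j\le r\) for \(r=(1+1/N)^kM'\) and \(k=0,1,\dots\), and
return the first \(r\) that is accepted.
This takes \(\bO(N\log m)\) tests, and
\[\opt\le r\le(1+1/N)M_j\le\exp(49/N)\,\opt\le(1+\eps)\,\opt\,.\]

\thmmain*
\begin{proof}
We store the structures of \cref{thm:segment,lem:window}, which gives the space
bound, and we have just seen that the query is correct.
It examines \(\bO(\log n)\) levels, and at each it makes \(m\) window queries
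and \(\bO(mK^2)\) segment queries.
Together with the final tests, this takes
\[\bO\big(mK^2\cdot\lambda\sqrt n\,N^6\log N\cdot\log n+mK^2N\log m\big)\]
time, which is within the stated bound.

The query ends with a plan of cost at most~\(r\), whose path is within \(r\) of
\(Q\) by \cref{lem:plan}.
As part of the query, we make a list of the anchors and links of the plan that
contain an edge.
Following the pointers of these links then reports the path in \(\bO(\ell)\)
time.

If \(N^2\le n\), then \(N^5\log^2nN=\bO(N^4n)\), so preprocessing takes
\(\bO(\lambda N^4n^{5/2}\log n)\) expected time.
If \(n<N^2\), then building all the lists, which is deterministic once the
separators are known, takes \(\bO(\lambda N^8\log^2N)\) time.
This is below the query bound, so in that case we simply defer it to the query.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have derived the theorem of Buchin et al.~\cite{source} from separators,
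window queries, bottleneck paths, and binary search.
For fixed \(\lambda\), \(t\), and~\(\eps\), the query time drops from
\(\bO(m\sqrt n\log mn\log^2n)\) to \(\bO(m\sqrt n\log n+m\log m)\).
They asked whether the query can do without parametric search, and our proof
shows that it can.

The proof also shows where the assumptions matter.
The stretch \(t\) affects only the number of vertex anchors in
\cref{lem:window}, and the factor \(\sqrt n\) comes only from the size of the
separators.
It would be interesting to know whether the first can be bounded usefully under
a weaker assumption, and whether the second can be made polylogarithmic.

\end{document}
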